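\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\Cb}{\mathcal{C}_{\mathit{bnd}}}
\newcommand{\Cu}{\mathcal{C}_{\mathit{unb}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\gaif}{\mathrm{Gaif}}
\newcommand{\rel}{\mathrm{rel}}

\title[MSO and two-variable counting by completion]{Monadic second order logic and two-variable counting: a proof by completion}
\author{Claude}
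\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotek, Veith and Zuleger showed that there is an algorithm for the following task.
\begin{quote}
\textbf{Input:} A number $k$, a monadic second order sentence $\alpha$, and a two-variable sentence $\beta$ with counting quantifiers, possibly with unary and binary symbols in common.

\textbf{Output:} Whether $\alpha\land\beta$ has a finite model whose reduct to the vocabulary of $\alpha$ has tree-width at most $k$.
\end{quote}
Their main theorem reduces this task to two-variable logic with counting and a built-in tree, which was shown decidable by Charatonik and Witkowski. We give a short proof of both the reduction and the decidability. The main step describes exactly when a sparse structure can be completed to a model of $\beta$, using a first order sentence and equations $|U|=|U'|$ between unary relations. The proof uses no edge swapping and no earlier result on two-variable logic.
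\end{abstract}

\maketitle

\section{Introduction}

Finite satisfiability of first order logic becomes decidable under two quite different restrictions. One is to bound the tree-width of the models. Then even monadic second order logic ($\MSO$) is decidable~\cite{Cou90,ALS91}, and for $\MSO$ with quantification over sets of edges such a bound is necessary~\cite{Seese91}. The other is to allow only two variables, which gives decidability even with counting quantifiers (the logic $C^2$)~\cite{GOR97,PH05}. Charatonik and Witkowski~\cite{CW13} proved that $C^2$ stays decidable when one relation is required to be a tree.

Kotek, Veith and Zuleger~\cite{KVZ} combined the two restrictions. They consider conjunctions $\alpha\land\beta$ with $\alpha\in\MSO$ and $\beta\in C^2$, and bound the tree-width only on the vocabulary of $\alpha$. The difficulty is that $\beta$ may speak about the binary relations of $\alpha$. They overcome it by a Separation Theorem. Its proof takes one structure for each sentence and makes the two agree by a sequence of edge swaps, with an induction on a rank. Decidability is then obtained from~\cite{CW13}.

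We give a simpler proof of their theorem, in full generality (Theorem~\ref{th:main} in Section~\ref{se:overview}). It differs from the original in three respects:
\begin{itemize}
\item There is only one structure, and a model of $\beta$ is built on top of it in a single pass. No edge is moved, so no invariant or rank is needed.
\item The sentence $\beta$ is eliminated. All that remains of it beyond first order logic is a list of equations between sizes of sets.
\item Neither~\cite{CW13} nor the decidability of $C^2$ is used, and both decidability results come out as special cases. The reduction quotes only the translation of $\MSO$ on finite trees into automata. The decision procedure also uses Parikh's theorem and Presburger arithmetic.
\end{itemize}
The procedure is non-elementary, and it does not recover the complexity bounds of~\cite{PH05,CW13}.

\subsection*{Proof Technique}
In normal form, $\beta$ asks each element to choose a bounded number of witnesses. We label each element with \emph{requests} for the witnesses that it lacks in the sparse structure. If requests are served independently, two things can go wrong: two elements may choose each other for incompatible purposes, or a pair that should be matched may already be an edge. One coloring lemma removes both obstacles. It lets us assume that between any two color classes either all requests go in the same direction, or they ask for a matching and the sparse structure has no edge there. In the first case each element serves itself. In the second case any bijection will do.

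\subsection*{Earlier Work}
Message types, silent types, the coloring of paths of length two, and the plan of building a model from a matching of the two-way messages come from Pratt-Hartmann's work on $C^2$~\cite{PH05,PH10}. Adding an orientation of the sparse structure to the message graph, and recording messages in unary predicates, are ideas of~\cite{KVZ}. Our coloring lemma adapts to digraphs with $2$-cycles the passage from $2$-dipath colorings to oriented colorings, cf.~\cite{MS14}. The steps on trees are classical~\cite{ALS91,CE12} and have counterparts in~\cite{KVZ}; we include their proofs. The contribution of this paper is the Completion Theorem, which does the work of both the Separation Theorem and~\cite{CW13}.

\subsection*{Monadic Second Order Logic with Cardinalities}
In~\cite{KVZ}, decidability of $\MSO$ with cardinality constraints on outermost existential set variables is a consequence of the main theorem. Our argument runs in the opposite direction. Treating such constraints by Parikh's theorem is a known method~\cite{KR03}. Wies, Piskac and Kuncak~\cite{WPK09} used it to combine $\MSO$ on trees with $C^2$ when only sets are shared, and Herrmann, Peth and Rudolph~\cite{HPR23} obtained combination results for countable structures. For $C^2$ alone, the possible sizes of unary relations are described in~\cite{KT15}, with a simpler proof in~\cite{BLT26}. Ribas Ripoll~\cite{RR26} describes them for connected graphs with local degree constraints, using Parikh's theorem and edge swaps that spare a spanning tree.

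\section{Background}\label{se:background}

Vocabularies are finite and consist of unary and binary relation symbols. We write $\un(\cC)$ for the unary symbols of $\cC$, and $\fM|_{\cC}$ for the reduct of $\fM$ to $\cC$. Structures are finite and nonempty.

The logic $C^2$ is first order logic with equality, the two variables $x,y$, and the \textbf{counting quantifiers} $\exists^{\ge n}$, $\exists^{\le n}$, $\exists^{=n}$. As in~\cite{KVZ}, a formula of $\MSO(\cC)$ may quantify over elements, over sets of elements, and over subsets of a binary relation $R\in\cC$, written $\exists X\subseteq R$. Its truth depends only on the $\cC$-reduct. The fragment without the last kind of quantifier is $\MSO_1(\cC)$. A \textbf{cardinality equation} is an expression $|U|=|U'|$ with unary symbols $U,U'$.

The \textbf{Gaifman graph} $\gaif(\fA)$ joins two distinct elements if some binary relation of $\fA$ holds between them. A \textbf{tree decomposition} of $\fA$ assigns a set of elements, called a bag, to each node of a tree. Adjacent elements must share a bag, and the bags containing a given element must form a nonempty connected subtree. The \textbf{tree-width} $\tw(\fA)$ is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$.

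We call $\fA$ \textbf{$k$-orientable} if $\gaif(\fA)$ has an orientation with all out-degrees at most $k$. This holds when $\tw(\fA)\le k$: there is then a vertex of degree at most $k$, and we orient its edges outwards, delete it, and repeat.

A relation $s$ is a \textbf{binary tree} if it is the parent-to-child relation of a rooted tree on the whole universe in which every node has at most two children. Each node counts as its own ancestor. A \textbf{tree vocabulary} $\cT$ consists of $s$ and unary symbols, and a \textbf{$\cT$-tree} is a $\cT$-structure in which $s$ is a binary tree.

\section{Overview of the Main Theorem and its Proof}\label{se:overview}

We prove Theorem~1 of~\cite{KVZ}, together with the decidability that is derived there from~\cite{CW13}.

\begin{theorem}[Main Theorem]\label{th:main}
Given $k\in\mathbb{N}$, vocabularies $\Cb$ and $\Cu$, a binary symbol $s$ in neither of them, and sentences $\alpha\in\MSO(\Cb)$ and $\beta\in C^2(\Cu)$, one can compute a vocabulary $\cD\ni s$ and a sentence $\delta\in C^2(\cD)$ for which these statements are equivalent:
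\begin{enumerate}[(i)]
\item Some $(\Cb\cup\Cu)$-structure $\fM$ satisfies $\alpha\land\beta$ and has $\tw(\fM|_{\Cb})\le k$.
\item Some $\cD$-structure $\fN$ satisfies $\delta$ and interprets $s$ as a binary tree.
\end{enumerate}
Moreover, it is decidable whether they hold.
\end{theorem}

The main step, proved in Section~\ref{se:completion}, eliminates $\beta$.

\begin{theorem}[Completion Theorem]\label{th:completion}
Given $k$, $\Cb$, $\Cu$ and $\beta\in C^2(\Cu)$, one can compute a vocabulary $\cE\supseteq\Cb$, a first order $\cE$-sentence $\varphi$, and a finite set $\Sigma$ of cardinality equations over $\cE$, such that for every $k$-orientable $\Cb$-structure $\fA$ these statements are equivalent:
\begin{enumerate}[(i)]
\item $\fA$ has an expansion to $\Cb\cup\Cu$ that satisfies $\beta$.
\item $\fA$ has an expansion to $\cE$ that satisfies $\varphi$ and $\Sigma$.
\end{enumerate}
Moreover, every model of $\varphi$ has the same Gaifman graph as its $\Cb$-reduct.
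\end{theorem}

After this step only the sizes of unary relations need to be tracked. Three standard lemmas, proved in Sections~\ref{se:trees}--\ref{se:card}, do the rest.

\begin{lem}\label{lem:trees}
Given $k$ and a sentence $\psi\in\MSO(\cE)$, one can compute a tree vocabulary $\cT\supseteq\un(\cE)$ and a sentence $\tau\in\MSO_1(\cT)$ such that the models of $\psi$ of tree-width at most $k$ and the $\cT$-trees satisfying $\tau$ realize the same vectors $(|U|)_{U\in\un(\cE)}$.
\end{lem}

\begin{lem}\label{lem:run}
Given a tree vocabulary $\cT$ and a sentence $\tau\in\MSO_1(\cT)$, one can compute a $C^2$-sentence $\gamma$ such that a $\cT$-tree satisfies $\tau$ iff it has an expansion satisfying $\gamma$.
\end{lem}

\begin{lem}\label{lem:parikh}
Given a tree vocabulary $\cT$ and a sentence $\tau\in\MSO_1(\cT)$, one can compute a Presburger formula defining the set of vectors $(|U|)_{U\in\un(\cT)}$ realized by the $\cT$-trees that satisfy $\tau$.
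\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:completion}, statement (i) holds iff some $\cE$-structure of tree-width at most $k$ satisfies $\alpha\land\varphi$ and $\Sigma$. By Lemma~\ref{lem:trees} for $\psi=\alpha\land\varphi$, this holds iff
\begin{equation}\label{eq:star}
\text{some $\cT$-tree satisfies $\tau$ and $\Sigma$.}\tag{$*$}
\end{equation}
Let $\delta$ be the conjunction of the sentence $\gamma$ of Lemma~\ref{lem:run} and, for each equation $|U|=|U'|$ of $\Sigma$, the sentence
\begin{gather*}
\forall x\forall y\,\big(F(x,y)\to U(x)\land U'(y)\big)\ \land\\
\forall x\,\big(U(x)\to\exists^{=1}y\,F(x,y)\big)\ \land\ \forall y\,\big(U'(y)\to\exists^{=1}x\,F(x,y)\big),
\end{gather*}
where $F$ is a fresh binary symbol. This says that $F$ is a bijection from $U$ to $U'$, so \eqref{eq:star} is equivalent to (ii). To decide \eqref{eq:star}, conjoin $\Sigma$ to the formula of Lemma~\ref{lem:parikh} and test satisfiability in Presburger arithmetic.
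\end{proof}

\section{Completion Theorem}\label{se:completion}

\subsection{Basic Definitions and Results}

\subsection*{Types}
The \textbf{$1$-type} $\tp(u)$ of an element is the set of literals in the variable $x$ that hold of $u$, including those about loops $R(x,x)$. The \textbf{$2$-type} $\tp(u,v)$ of two distinct elements is the set of literals in $x,y$ that hold of $(u,v)$. If $\lambda=\tp(u,v)$, we write $\lambda_x=\tp(u)$, $\lambda_y=\tp(v)$ and $\lambda^{-1}=\tp(v,u)$. A structure is specified by giving each element a $1$-type and each pair of distinct elements a $2$-type, consistently with these three operations.

\subsection*{Scott Normal Form}
We need the usual normal form (cf.~\cite{GOR97,PH05}) in a version that keeps the universe and the old relations.

\begin{lem}\label{lem:scott}
Given a sentence $\beta\in C^2(\cC)$, one can compute a sentence
\[
\beta'\ =\ \forall x\forall y\,\chi(x,y)\ \land\ \bigwedge_{i=1}^m\forall x\,\exists^{=1}y\,S_i(x,y)
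\]
over a larger vocabulary, with $\chi$ quantifier-free, such that a $\cC$-structure satisfies $\beta$ iff it has an expansion satisfying $\beta'$.
\end{lem}

\begin{proof}
Write all quantifiers in the form $\exists^{\ge n}$ with $n\ge1$. Up to exchanging the variables, an innermost quantified subformula is $\exists^{\ge n}y\,\theta(x,y)$. Replace it by $U(x)$ for a fresh symbol $U$. Take $n$ fresh symbols $S_1,\dots,S_n$, require them to be total functions, and add to $\chi$ the conjuncts
\[
U(x)\land S_i(x,y)\to\theta\land\bigwedge_{j\ne i}\neg S_j(x,y)\quad(1\le i\le n),
\qquad
\neg U(x)\land\theta\to\bigvee_{i<n}S_i(x,y).
\]
Such functions exist iff the elements of $U$ have at least $n$ witnesses for $\theta$ and all other elements have fewer, that is, iff $U$ is the set defined by the subformula. Repeat until $\beta$ has become quantifier-free, and add the result to $\chi$.
\end{proof}

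\subsection*{Tidy Partitions}
A partition of the vertices of a digraph is \textbf{tidy} if no arc lies inside a class and, for any two classes, the arcs between them either all have the same direction or form vertex-disjoint $2$-cycles. Every refinement of a tidy partition is tidy.

\begin{lem}\label{lem:tidy}
A finite loopless digraph with out-degrees at most $d$ has a tidy partition into at most $N(d)=n2^n$ classes, where $n=2(d+d^2)+1$.
\end{lem}

\begin{proof}
Form an undirected graph by joining two distinct vertices if a directed path of length one or two leads from one to the other. Any $t\ge 1$ vertices span at most $(d+d^2)t$ edges, so one of them has fewer than $n$ neighbors among them. By induction, this graph has a proper coloring $c$ with $n$ colors. Put two vertices in the same class if they have the same color and the same set of colors on their out-neighbors. No arc lies inside a class.

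Suppose that there are arcs in both directions between classes $V$ and $W$. Let $u\to v$ be any one of them, say with $u\in V$ and $v\in W$. Some vertex of $W$ has an out-neighbor of color $c(u)$, and hence so does $v$. Any such out-neighbor $w$ equals $u$, because $u\to v\to w$ and $c(w)=c(u)$. Thus $v\to u$, and $u$ is the only out-neighbor of $v$ in $V$. The same argument applied to $v\to u$ shows that $v$ is the only out-neighbor of $u$ in $W$. So the arcs between $V$ and $W$ form disjoint $2$-cycles.
\end{proof}

\subsection{The Sentence $\varphi$ and the Equations $\Sigma$}

Apply Lemma~\ref{lem:scott} to $\beta$ with $\cC=\Cb\cup\Cu$. Let $\cA$ be the resulting vocabulary together with $N(k+m)$ fresh unary symbols, called \textbf{colors}. From now on all types are over $\cA$.

A pair $(u,v)$ is \textbf{free} if $u$ and $v$ are distinct and not adjacent in the Gaifman graph of the $\Cb$-reduct. All other pairs are \textbf{fixed}. A $2$-type is \textbf{admissible} if it implies $\chi(x,y)\land\chi(y,x)$ and contains $\neg R(x,y)$ and $\neg R(y,x)$ for every binary $R\in\Cb$. In a model of $\beta'$, a pair of distinct elements is free iff its type is admissible. An admissible type $\lambda$ is
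\begin{itemize}
\item a \textbf{message type} if $S_i(x,y)\in\lambda$ for some $i$;
\item \textbf{two-way} if both $\lambda$ and $\lambda^{-1}$ are message types;
\item \textbf{silent} if neither $\lambda$ nor $\lambda^{-1}$ is a message type.
\end{itemize}

Let $\cE$ extend $\cA$ by a unary symbol $P_\lambda$ for each message type $\lambda$. If $P_\lambda(u)$ holds, we call $\lambda$ a \textbf{request} of $u$ with \textbf{target} $\lambda_y$. For a $1$-type $\rho$, put
\begin{align*}
r(u,\rho)&=\text{the number of requests of $u$ with target $\rho$},\\
f(u,\rho)&=\text{the number of elements $v$ of $1$-type $\rho$ such that $(u,v)$ is free}.
\end{align*}
The set $\Sigma$ consists of the equations
\[
|P_\lambda|=|P_{\lambda^{-1}}|\qquad\text{for all two-way types }\lambda.
\]
The sentence $\varphi$ states the following for all elements $u,v$, possibly equal, where $\pi=\tp(u)$ and $\rho=\tp(v)$.
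\begin{enumerate}[(1)]
\item If $(u,v)$ is fixed, then $\chi(u,v)$ holds. If it is free, it lies in no binary relation.
\item For each $i$, the number of $S_i$-successors of $u$ plus the number of requests of $u$ containing $S_i(x,y)$ is $1$.
\item Each request $\lambda$ of $u$ has $\lambda_x=\pi$ and $r(u,\lambda_y)\le f(u,\lambda_y)$.
\item If $r(u,\rho)>0$ and $r(v,\pi)>0$, then $(u,v)$ is free, and $u$ has exactly one request with target $\rho$, which is two-way.
\item If $r(u,\rho)<f(u,\rho)$ and $r(v,\pi)<f(v,\pi)$, then there is a silent type $\lambda$ with $\lambda_x=\pi$ and $\lambda_y=\rho$.
\end{enumerate}
These conditions are effectively first order. Indeed, there are finitely many types, and $r(u,\rho)$ is a bounded number determined by the unary symbols true at $u$. Condition (1) gives the claim about Gaifman graphs in Theorem~\ref{th:completion}.

\subsection{Proof of the Completion Theorem}

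\subsection*{(i) implies (ii)}
Expand $\fA$ to a model $\fM$ of $\beta'$. Orient $\gaif(\fA)$ with out-degrees at most $k$, and add an arc $u\to v$ for each free pair $(u,v)$ that lies in some $S_i$. This digraph is loopless and has out-degrees at most $k+m$. Note that \emph{each edge of $\gaif(\fA)$ carries exactly one arc}. Interpret the colors in $\fM$ as the classes of a tidy partition given by Lemma~\ref{lem:tidy}. Then the partition by $1$-types is also tidy.

Let $P_\lambda$ hold of $u$ iff $\tp^{\fM}(u,v)=\lambda$ for some $v$, and then delete the free pairs from all binary relations. The result $\fB$ is an expansion of $\fA$ with the same $1$-types as $\fM$. As the $S_i$ are functions in $\fM$, the element $v$ is determined by $u$ and $\lambda$. So the requests of $u$ correspond bijectively to the arcs $u\to v$ on free pairs. This gives (1), (2) and (3). It also gives $\Sigma$, since for two-way $\lambda$ both $|P_\lambda|$ and $|P_{\lambda^{-1}}|$ count the pairs of type $\lambda$ in $\fM$.

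For (4) and (5), let $V$ and $W$ be the sets of elements of $1$-type $\pi$ and $\rho$.

Under the hypothesis of (4) there are arcs from $V$ to $W$ and from $W$ to $V$. Hence $V\ne W$ and the arcs between them form disjoint $2$-cycles. No edge of $\gaif(\fA)$ carries a $2$-cycle, so $(u,v)$ is free. Moreover, $u$ has only one out-neighbor $w$ in $W$, and $w\to u$. Thus its only request with target $\rho$ is the two-way type $\tp^{\fM}(u,w)$.

Under the hypothesis of (5) there are free pairs $(u,v')$ and $(u',v)$ in $V\times W$ with $u\not\to v'$ and $v\not\to u'$. If both $v'\to u$ and $u'\to v$, then arcs run in both directions between $V$ and $W$ although $v'\to u$ is not in a $2$-cycle. This contradicts tidiness. So one of the two pairs carries no arc, and its type in $\fM$ is the required silent type.

\subsection*{(ii) implies (i)}
Let $\fB$ be an expansion of $\fA$ that satisfies $\varphi$ and $\Sigma$. For each element $u$ and each request $\lambda$ of $u$ we choose a \textbf{partner} $g_\lambda(u)$ so that:
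\begin{enumerate}[(a)]
\item $g_\lambda(u)$ has $1$-type $\lambda_y$, and $(u,g_\lambda(u))$ is free;
\item distinct requests of $u$ have distinct partners;
\item for two-way $\lambda$, the maps $g_\lambda\colon P_\lambda\to P_{\lambda^{-1}}$ and $g_{\lambda^{-1}}$ are mutually inverse.
\end{enumerate}
Let $\lambda$ be two-way with $P_\lambda\neq\emptyset$. By $\Sigma$, the set $P_{\lambda^{-1}}$ has the same size. By (3), any $u\in P_\lambda$ and $v\in P_{\lambda^{-1}}$ have $1$-types $\lambda_x$ and $\lambda_y$, so (4) applies to them. Hence $(u,v)$ is free, and $\lambda$ is the only request of $u$ with target $\lambda_y$. In particular $P_\lambda$ and $P_{\lambda^{-1}}$ are disjoint, so $\lambda\ne\lambda^{-1}$. Take any bijection between them as $g_\lambda$, and its inverse as $g_{\lambda^{-1}}$. The remaining requests of an element $u$ share no target with its two-way requests, and (3) provides distinct partners for them.

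We now define an $\cA$-structure $\fM$. Keep the $1$-types and the fixed pairs of $\fB$, and give types to the free pairs in two steps. It is understood that giving $(u,v)$ the type $\lambda$ gives $(v,u)$ the type $\lambda^{-1}$.

\emph{Step 1. For each request $\lambda$ of each $u$, give $(u,g_\lambda(u))$ the type $\lambda$.}
This respects the $1$-types by (3) and (a). By (b), a conflict could arise only from $v=g_\lambda(u)$ and $u=g_\mu(v)$. But then $\lambda$ is two-way by (4), so $g_{\lambda^{-1}}(v)=u$ by (c), and $\mu=\lambda^{-1}$ by (b). The two assignments therefore agree.

\emph{Step 2. Give each remaining free pair $\{u,v\}$ a silent type.}
The partners of $u$ are distinct, form free pairs with $u$, and do not include $v$. Hence $r(u,\tp(v))<f(u,\tp(v))$. The same holds with $u$ and $v$ exchanged, so (5) provides a suitable type.

All free pairs have received admissible types. Thus $\fM$ expands $\fA$, and by (1) it satisfies $\forall x\forall y\,\chi$. It remains to count $S_i$-successors. Suppose that a free pair $(u,v)$ has a type $\lambda$ containing $S_i(x,y)$. It was typed in Step~1, so $v=g_\lambda(u)$ or $u=g_{\lambda^{-1}}(v)$. In the second case $\lambda$ is two-way, and (c) gives $v=g_\lambda(u)$ again. So the $S_i$-successors that $u$ has gained are exactly the partners of its requests containing $S_i(x,y)$. By (2), $u$ has exactly one $S_i$-successor in $\fM$. Hence $\fM\models\beta'$, and its reduct to $\Cb\cup\Cu$ satisfies $\beta$. \qed

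\section{From Bounded Tree-width to Binary Trees}\label{se:trees}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
Let $\cT$ consist of $s$, the symbols of $\un(\cE)$, and fresh unary symbols $L_j$, $R_j^+$, $R_j^-$ for $0\le j\le k$ and binary $R\in\cE$. A \textbf{code} is a $\cT$-tree in which the $L_j$ are pairwise disjoint, and their union $L$ is nonempty and contains every $U\in\un(\cE)$. Let $p_j(t)$ be the nearest ancestor of the node $t$ in $L_j$, if there is one. A tuple $\bar Z=(Z_j^+,Z_j^-)_{j}$ of sets of nodes describes the relation
\[
\rel(\bar Z)=\bigcup_j\ \{(u,p_j(u)) : u\in L\cap Z_j^+\}\cup\{(p_j(u),u) : u\in L\cap Z_j^-\},
\]
where undefined pairs are omitted. Call the pairs $(u,p_j(u))$ and $(p_j(u),u)$ with $u\in L$ \textbf{linked}. They include all loops on $L$. The relations $\rel(\bar Z)$ are exactly the sets of linked pairs.

A code $\fT$ defines an $\cE$-structure $\fT^*$ with universe $L$. It has the same unary relations as $\fT$, and it interprets each binary $R$ as $\rel((R_j^+,R_j^-)_j)$. We claim that, up to isomorphism, the structures $\fT^*$ are exactly the $\cE$-structures of tree-width at most $k$.

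Given a code, assign to each node $t$ the bag of those $p_j(t)$ that are defined. An element $v\in L_j$ lies in the bag of $t$ iff $p_j(t)=v$, and these nodes $t$ form a subtree with root $v$. Both $u\in L$ and $p_j(u)$ lie in the bag of $u$. Hence $\tw(\fT^*)\le k$.

Conversely, take a rooted tree decomposition of an $\cE$-structure with bags of size at most $k+1$. Make it binary by duplicating bags. The \emph{top} of an element is the highest node whose bag contains it. Replace each node by a path along which the elements with that top enter one at a time. Distinct elements now have distinct tops, and we identify each element with its top. Working down from the root, put each element $u$ into a set $L_j$ that contains no other element of the bag of $u$. This is possible because those elements are at most $k$ proper ancestors of $u$.

If $v\in L_j$ lies in the bag of an element $u$, then it lies in every bag on the path from $v$ to $u$. So no other element on this path is in $L_j$, and $v=p_j(u)$. Two adjacent elements share a bag, so one is an ancestor of the other and lies in the bag of the other. Hence every binary relation consists of linked pairs, and suitable sets $R_j^\pm$ exist. This proves the claim.

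The ancestor relation is $\MSO_1$-definable on trees, and therefore so is the condition $(x,y)\in\rel(\bar Z)$. Translate $\psi$ as follows. Restrict element and set quantifiers to $L$, and replace each atom $R(x,y)$ by its definition. Replace $\exists X\subseteq R$ by a quantification over tuples $\bar Z$ with $\rel(\bar Z)\subseteq R$, and $X(x,y)$ by $(x,y)\in\rel(\bar Z)$. Let $\tau$ say that the tree is a code and that this translation holds. Then a code $\fT$ satisfies $\tau$ iff $\fT^*\models\psi$, and each $U\in\un(\cE)$ is the same set in $\fT$ and in $\fT^*$.
\end{proof}

\section{From $\MSO$ to $C^2$ on Binary Trees}\label{se:run}

The \textbf{letter} of a node in a $\cT$-tree is the set of unary symbols true at it. A \textbf{tree automaton} has a finite set $Q$ of states, a set $Q_0\subseteq Q$ of root states, and a set $\Delta$ of transitions $(q,a,w)$. Here $q$ is a state, $a$ is a letter, and $w$ is a word over $Q$ of length at most two. Consider a $\cT$-tree in which the children of each node have been ordered. A \textbf{run} assigns states to the nodes so that, for each node, its state, its letter and the sequence of states of its children form a transition. The tree is \textbf{accepted} if some run assigns a state of $Q_0$ to the root.

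\begin{theorem}[Thatcher and Wright~\cite{TW68}, Doner~\cite{Doner70}]\label{th:tw}
Given a sentence $\tau\in\MSO_1(\cT)$, one can compute a tree automaton that accepts an ordered $\cT$-tree iff the tree satisfies $\tau$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:run}]
Take this automaton and a fresh unary symbol $C_q$ for each state $q$. Let $\gamma$ say that the $C_q$ partition the universe, that every $x$ with $\forall y\,\neg s(y,x)$ lies in some $C_q$ with $q\in Q_0$, and that
\[
\forall x\bigvee_{(q,a,w)\in\Delta}\Big(C_q(x)\land\mathrm{letter}_a(x)\land\bigwedge_{p\in Q}\exists^{=|w|_p}y\,\big(s(x,y)\land C_p(y)\big)\Big).
\]
Here $\mathrm{letter}_a(x)$ is the quantifier-free description of $a$, and $|w|_p$ counts the occurrences of $p$ in $w$. A $\cT$-tree has an expansion satisfying $\gamma$ iff it is accepted under some ordering of the children. By Theorem~\ref{th:tw}, this holds iff it satisfies $\tau$.
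\end{proof}

\section{$\MSO$ with Cardinality Constraints}\label{se:card}

The Parikh vector of a word lists the number of occurrences of each letter in it.

\begin{theorem}[Parikh~\cite{Parikh66}; see also~\cite{VSS05}]\label{th:parikh}
Given a context-free grammar, one can compute a Presburger formula defining the set of Parikh vectors of the words that it generates.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:parikh}]
Read each transition $(q,a,w)$ of the automaton of Theorem~\ref{th:tw} as a production $q\to aw$, and add a start symbol with a production to each state of $Q_0$. This grammar generates exactly the preorder listings of the letters of accepted trees. The size of $U$ in a tree is the total number of occurrences of letters containing $U$. Now apply Theorem~\ref{th:parikh}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
Unary symbols can be added to $\Cb$ without affecting tree-width, and both Theorem~\ref{th:completion} and Lemma~\ref{lem:trees} preserve the sizes of the unary relations of $\Cb$. Statement (i) of Theorem~\ref{th:main} therefore remains decidable after adding any Presburger condition on the sizes of the unary relations.
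\end{remark}

\begin{remark}
The Separation Theorem of~\cite{KVZ} follows from Theorem~\ref{th:completion}, because $\alpha\land\varphi$ shares only unary symbols with the $C^2$-sentence that expresses $\Sigma$ by bijections. Decidability of $C^2$ with a built-in binary tree is the case of Theorem~\ref{th:main} in which $k=1$ and $\alpha$ defines binary trees. Decidability of finite satisfiability for $C^2$ is the case $\Cb=\emptyset$.
\end{remark}

\end{document}
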